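# A short proof that minimal systems of compact sets are bounded

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caprace, Goffer, Lederle and Tsankov proved that a minimal system of compact subsets of a paracompact, locally compact Hausdorff space has relatively compact union. We give a short direct proof by counting the members of a locally finite cover that each set meets. The same proof shows that a non-meagre set of compact members suffices. As complements, we extend the theorem to metacompact spaces and show that it fails on the Cantor tree, which answers a question of those authors.

## 1. Introduction

Let $M$ be a locally compact Hausdorff space and let $2^M$ be the set of its closed subsets. The *Chabauty topology* on $2^M$ is generated by the sets

$$\operatorname{Hit}(U)=\{Y: Y\cap U\neq\varnothing\},\qquad \operatorname{Miss}(K)=\{Y:Y\cap K=\varnothing\},$$

with $U$ open and $K$ compact. It is compact and Hausdorff [1]. A group $\Gamma$ acting on $M$ by homeomorphisms also acts on $2^M$ by homeomorphisms. A non-empty closed invariant set $\mathcal Y\subseteq 2^M$ is *minimal* if it has no non-empty proper closed invariant subset.

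**Theorem 1** (Caprace–Goffer–Lederle–Tsankov [2, Theorem 1.1]). *Let a group $\Gamma$ act by homeomorphisms on a paracompact, locally compact Hausdorff space $M$, and let $\mathcal Y\subseteq 2^M$ be a minimal closed $\Gamma$-invariant set. Then all members of $\mathcal Y$ are compact if and only if $\bigcup\mathcal Y$ has compact closure.*

**Previous work.** The only earlier proof I know is the one in [2]. All numbering and comparisons here refer to the arXiv version of that paper. Its authors deduce that a uniformly recurrent subgroup consisting of compact subgroups lies in a compact normal subgroup. They also obtain the conclusion without paracompactness when some member of $\mathcal Y$ has finitely many components, or when $M$ is a linear continuum. They ask whether paracompactness can always be discarded [2, Question 1.2].

**What is new.** The main contribution is the proof of Theorem 1 in Section 2. It uses no result of [2]. Beyond the definitions, it needs only that $2^M$ is compact Hausdorff and the Baire category theorem. There are also three complements, none of which is needed for that proof:

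- It suffices that the compact members of $\mathcal Y$ form a non-meagre set (Corollary 2).
- Paracompactness can be weakened to metacompactness (Theorem 3).
- It cannot be discarded, even for $\Gamma=\mathbb Z$ (Theorem 4).

**Credit for the ingredients.** The locally finite cover, and the standard fact that finitely many translates of a non-empty open set cover a compact minimal system, are both used in [2]. The counting device is classical. It is the usual proof that a point-finite open cover of a Baire space is locally finite on a dense set; see Fletcher and Lindgren [3]. For metrizable $M$, the existence of the open set $\mathcal W$ with relatively compact union found below also follows from Fort's generic continuity theorem [4]. Neither result is assumed here.

## 2. Proof of Theorem 1

If $\bigcup\mathcal Y$ has compact closure, each member of $\mathcal Y$ is a closed subset of a compact set, hence compact.

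Conversely, suppose that all members of $\mathcal Y$ are compact. As $M$ is locally compact and paracompact, it has a locally finite cover $\mathcal U$ by relatively compact open sets. For $Y\in\mathcal Y$ put

$$N(Y)=\{U\in\mathcal U: U\cap Y\ne\varnothing\}.$$

This set is finite, because $Y$ is compact and $\mathcal U$ is locally finite. Meeting an open set is an open condition, so

$$N(Z)\supseteq N(Y)\quad\text{for all } Z\in\mathcal Y \text{ near } Y. \tag{1}$$

Hence the sets $\{Y\in\mathcal Y:|N(Y)|\le k\}$, for $k\in\mathbb N$, are closed. They cover $\mathcal Y$, so by Baire's theorem one of them contains a non-empty open subset $\mathcal O$ of $\mathcal Y$. Choose $Y\in\mathcal O$ with $|N(Y)|$ largest. Then (1) is an equality on an open neighbourhood $\mathcal W\subseteq\mathcal O$ of $Y$. Since $\mathcal U$ covers $M$, every $Z\in\mathcal W$ therefore lies in the compact set $K=\bigcup_{U\in N(Y)}\overline U$.

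By minimality the translates of $\mathcal W$ cover $\mathcal Y$, and by compactness finitely many of them do, say $g_1\mathcal W,\dots,g_m\mathcal W$. Thus $\bigcup\mathcal Y$ lies in the compact set $g_1K\cup\dots\cup g_mK$. ∎

## 3. Remarks on the proof

### Comparison with the original argument

The proof in [2] follows a single orbit and argues by contradiction. It has these steps:

1. Sets of return times are syndetic (Lemma 2.2).
2. The union of one orbit has the same closure as $\bigcup\mathcal Y$ (Lemma 2.5).
3. If this closure is not compact, an orbit can visit any prescribed non-empty open subset of $\mathcal Y$ at a set not contained in a prescribed compact subset of $M$ (Lemma 2.6).
4. A recursion produces elements $g_n\in\Gamma$ and distinct sets $U_n\in\mathcal U$ such that $g_nY$ meets $U_0,\dots,U_n$.
5. An accumulation point of $(g_nY)$ meets every $\overline{U_n}$, contradicting Lemma 2.7.

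The proof above is direct. It has no return times, orbit-closure lemma, escape lemma, recursion or limit set. It uses one integer-valued function, and the group enters only in the last two sentences.

Baire's theorem does not conceal a long argument here, since its use can be replaced by the following four sentences. By Zorn's lemma, take $\mathcal F\subseteq\mathcal U$ maximal such that each finite subset of $\mathcal F$ lies in some $N(Y)$. The closed sets $\mathcal Y\setminus\operatorname{Miss}(\overline U)$, for $U\in\mathcal F$, have the finite intersection property, so some $Y\in\mathcal Y$ meets all these $\overline U$. Local finiteness then makes $\mathcal F$ finite. So $\mathcal W=\{Z\in\mathcal Y:N(Z)\supseteq\mathcal F\}$ is non-empty and open, and $N(Z)=\mathcal F$ on it by maximality.

### A stronger conclusion

The Baire argument gives more at no extra cost.

**Corollary 2.** *In the setting of Theorem 1, either $\bigcup\mathcal Y$ has compact closure or the compact members of $\mathcal Y$ form a meagre subset of $\mathcal Y$.*

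*Proof.* Define $N(Y)$ as before, now allowing it to be infinite. The sets $\{Y:|N(Y)|\le k\}$ are still closed, since meeting $k+1$ given open sets is an open condition. Their union contains every compact member of $\mathcal Y$. If those members form a non-meagre set, one of these closed sets has non-empty interior. The rest of the proof is unchanged. ∎

## 4. The role of paracompactness

### Metacompact spaces

A space is *metacompact* if every open cover has an open refinement in which each point lies in only finitely many sets.

**Theorem 3.** *Theorem 1 holds with "metacompact" in place of "paracompact".*

*Proof.* We use the counting step twice, in the following form.

> (∗) Let $X$ be locally compact Hausdorff, and let $f:X\to\mathbb N$ satisfy $f\ge f(x)$ near each point $x$. Then every non-empty open set contains a non-empty open set on which $f$ is constant.

Indeed, Baire's theorem gives a non-empty open subset on which $f$ is bounded, and the part of that subset where $f$ is largest is open.

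Suppose that all members of $\mathcal Y$ are compact. Choose a cover $\mathcal U$ of $M$ by relatively compact open sets such that each $\mathcal U_x=\{U\in\mathcal U:x\in U\}$ is finite. Put

$$I=\{(Y,x)\in\mathcal Y\times M:x\in Y\}.$$

If $x\notin Y$, take a compact neighbourhood $C$ of $x$ disjoint from $Y$. Then $\operatorname{Miss}(C)\times C$ avoids $I$. So $I$ is closed, and hence locally compact Hausdorff.

Call $(Y,x)\in I$ *stable* if $\mathcal U_z=\mathcal U_x$ for all $(Z,z)\in I$ near $(Y,x)$. We always have $\mathcal U_z\supseteq\mathcal U_x$ for $z$ near $x$. So (∗), applied to $|\mathcal U_x|$, shows that stable pairs are dense in $I$. They also persist:

> (∗∗) If $(Y,x)$ is stable, then every $Z\in\mathcal Y$ near $Y$ belongs to a stable pair $(Z,z)$ with $\mathcal U_z=\mathcal U_x$.

To see this, take an open box $\mathcal V\times V$ witnessing stability, any $Z\in\mathcal V\cap\operatorname{Hit}(V)$, and any $z\in Z\cap V$.

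Let $f(Y)$ be the largest $k$ for which there are stable pairs $(Y,x_1),\dots,(Y,x_k)$ with $\mathcal U_{x_1},\dots,\mathcal U_{x_k}$ pairwise disjoint. This number exists: if $m$ members of $\mathcal U$ cover $Y$, each $\mathcal U_{x_i}$ contains one of them, so $k\le m$. By (∗∗), $f\ge f(Y)$ near $Y$. By (∗), $f$ has a constant value $k$ on a non-empty open set $\mathcal W\subseteq\mathcal Y$.

Fix $Y\in\mathcal W$ and points $x_1,\dots,x_k$ as above. Shrink $\mathcal W$ around $Y$ so that (∗∗) applies throughout $\mathcal W$ to each $(Y,x_i)$. Let $K$ be the union of the closures of the finitely many members of $\mathcal U_{x_1}\cup\dots\cup\mathcal U_{x_k}$. This set is compact.

A stable pair $(Z,z)$ with $Z\in\mathcal W$ and $z\notin K$ would have $\mathcal U_z$ disjoint from every $\mathcal U_{x_i}$, giving $f(Z)\ge k+1$. So the open subset $I\cap(\mathcal W\times(M\setminus K))$ of $I$ contains no stable pair, and by density it is empty. Every member of $\mathcal W$ thus lies in $K$, and we finish as in Section 2. ∎

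### A counterexample

**Theorem 4.** *There are a non-compact, locally compact Hausdorff space $T$, an action of $\mathbb Z$ on $T$ by homeomorphisms, and a minimal set $\mathcal Y\subseteq2^T$ consisting of compact sets, such that $\bigcup\mathcal Y=T$.*

*Proof.* We use the classical Cantor tree space, the adding machine, and the family of branches.

Let $\mathbb Z_2$ be the group of $2$-adic integers, and write $x|n$ for the image of $x\in\mathbb Z_2$ in $\mathbb Z/2^n\mathbb Z$. As a set, let

$$T=\mathbb Z_2\ \sqcup\ \bigsqcup_{n\ge0}\mathbb Z/2^n\mathbb Z .$$

Make the points of each $\mathbb Z/2^n\mathbb Z$ isolated, and give $x\in\mathbb Z_2$ the basic open neighbourhoods

$$B_m(x)=\{x\}\cup\{x|n:n\ge m\},\qquad m\ge 0.$$

Each $B_m(x)$ is a convergent sequence together with its limit, so it is compact. Moreover,

$$x|m\ne y|m\quad\Longrightarrow\quad B_m(x)\cap B_0(y)=\varnothing. \tag{2}$$

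It follows that $T$ is locally compact and Hausdorff. It is not compact, because $\mathbb Z_2$ is an infinite closed discrete subset of $T$. Adding $1$ is a homeomorphism of $T$ that carries $B_m(x)$ to $B_m(x+1)$. This defines the action.

Define $\beta:\mathbb Z_2\to2^T$ by $\beta(x)=B_0(x)$. We claim that $\beta$ is continuous when its domain has the usual compact $2$-adic topology.

If $\beta(x)$ meets an open set $U$, then $U$ contains some $x|n$. So $\beta(y)$ meets $U$ whenever $y|n=x|n$.

Now suppose that $\beta(x)$ misses a compact set $K$. Each $t\in K$ has a neighbourhood that is missed by $\beta(y)$ for all $y$ near $x$:

- If $t\in\mathbb Z/2^n\mathbb Z$, take $\{t\}$. It is missed whenever $y|n=x|n$.
- If $t\in\mathbb Z_2$, take $B_m(t)$ with $t|m\ne x|m$. By (2) it is missed whenever $y|m=x|m$.

Finitely many of these neighbourhoods cover $K$, so $\beta(y)$ misses $K$ for all $y$ near $x$. This proves the claim.

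Hence $\mathcal Y=\beta(\mathbb Z_2)$ is a compact, and so closed, invariant subset of $2^T$. Each orbit $\beta(x+\mathbb Z)$ is dense in $\mathcal Y$, because $x+\mathbb Z$ is dense in $\mathbb Z_2$. So $\mathcal Y$ is minimal. Its members are compact and their union is $T$. ∎

Thus Question 1.2 of [2] has a negative answer.
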